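# Selecting the number of spots in a reaction-diffusion model with the feed-rate alone

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask which spot patterns of a one-dimensional reaction-diffusion model of Gray–Scott type can be selected when the only control is a positive, spatially uniform feed-rate. Simulations have shown that ramps of the feed-rate reach certain spot numbers through replication cascades. We prove that every spot number $n$ below the Turing number can be selected. From an open dense set of initial states, a suitable feed protocol brings the system arbitrarily close to any prescribed array on the primary $n$-spot branch, and makes it converge if that array is stable. Starting exactly from a stable $m$-spot array, the $n$-spot branch is reachable if and only if $m$ divides $n$. The results hold for every diffusion ratio of at least 6 outside a countable set.

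## Introduction

Open reaction-diffusion systems often support several stable patterns under identical conditions, and the one observed depends on their history [1]. Replicating spots in chemical reactors [2], vegetation under changing rainfall [3] and stripes on growing tissues [4] are familiar examples. In such systems it is usually hard to act on individual spots. What can be adjusted is a global quantity, such as the rate at which a substrate is supplied.

Stich, Ghoshal and Pérez-Mercader [5] studied this situation numerically in an autocatalytic model on a ring. They found a region of feed-rates in which arrays with different numbers of spots coexist. Small perturbations of the uniform state gave approximately the Turing number of spots, while ramps of the feed-rate gave sequences such as 1, 8, 16, 20, 10, 1. The remaining arrays were prepared by placing spots in the initial condition.

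Much is known about the edges of such stability regions. Spot disappearance and splitting have been located by asymptotic methods [6–8], and folds of localized patterns have been verified with computer assistance [9]. For slow ramps in the Ginzburg–Landau equation, the size of the jump at the edge has been predicted under a hypothesis on connecting orbits [10]. These works describe what a given change of parameters produces.

The inverse problem, finding an input that produces a given pattern, has mostly been studied with spatially resolved actuation. Examples are local feedback [11,12] and optimized space-time inputs [13]. The closest rigorous work is that of Coron and Trélat [14], who move a scalar heat equation along a path of steady states by boundary control. Ruiz-Balet and Zuazua [15] extend this approach to patterns by also controlling the diffusivity.

A uniform feed is a much weaker input. It respects every spatial symmetry, and at a uniform state it has no linear effect on any nonuniform mode. It is therefore natural to ask whether it can select an arbitrary spot number, and which transitions between arrays it allows.

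In this article we answer both questions for all spot numbers below the Turing number. We know of no earlier result of this kind for this model. The proof replaces the replication cascade by a different pathway, which passes through the uniform states and then follows a branch of mostly unstable arrays.

## Results

### The model and its steady states

After absorbing the autocatalytic rate into the concentrations, the model of [5] on a ring of length $L$ is

$$
a_t=a^2b-k_2a+D_aa_{xx},\qquad b_t=-a^2b-k_3b+F(t)+D_bb_{xx}. \tag{1}
$$

We measure time in units of $1/k_2$ and length in units of $\sqrt{D_a/k_2}$, and put

$$
\tau=\frac{D_a}{D_b},\quad \kappa=\frac{\tau k_3}{k_2},\quad V=a\sqrt{\frac{\tau}{k_2}},\quad U=\frac{b}{\sqrt{\tau k_2}},\quad f=\frac{\sqrt\tau\,F}{k_2^{3/2}}.
$$

The state $y=(V,U)$ then obeys

$$
V_t=V_{xx}-V+UV^2,\qquad \tau U_t=U_{xx}-\kappa U-UV^2+f(t). \tag{2}
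$$

Throughout we assume $\tau\le 1/6$ and $\kappa<1/2$. A *protocol* is a positive, bounded, piecewise continuous function $f(t)$.

The uniform steady states with $V>0$ are $E_c=(c,1/c)$, at feed-rate $f=c+\kappa/c$. The Turing instability sets in at squared wavenumber $Q_T=\sqrt{2-2\kappa}-1$, which corresponds to the real *Turing number*

$$
n_T=\frac{L}{2\pi}\sqrt{\frac{k_2Q_T}{D_a}} .
$$

For $k_2=1.2$, $k_3=1.5$, $D_a=1$, $D_b=50$ and $L=200$, the values in the Methods of [5], this gives $n_T\approx21.95$.

Fix an integer $1\le n<n_T$. Let $2\ell$ be the scaled length of the ring divided by $n$, and put $q=\pi/\ell$ and $Q=q^2<Q_T$. Let $X_n$ be the space of even, $2\ell$-periodic states. For any constant $\varepsilon>0$, the substitution $V=\varepsilon v$, $U=u/\varepsilon$, $g=\varepsilon f$, $\eta=\varepsilon^2$ gives

$$
v_t=v_{xx}-v+uv^2,\qquad \tau u_t=u_{xx}-\kappa u-\eta uv^2+g. \tag{3}
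$$

For $\eta=0$ and $g=\kappa$ there is a steady state $(w,1)\in X_n$, where $w''=w-w^2$ and $w$ decreases on $(0,\ell)$. It continues uniquely to small $\eta$, and thus gives $n$-spot arrays at all large feed-rates $f=\kappa/\varepsilon$ (Supplementary Information, Sec. S1).

We call a positive steady state in $X_n$ *regular* if the derivative of the steady equations with respect to $(y,f)$ is onto. Regular states form analytic curves, which may contain folds. The *primary branch* $\Gamma_n$ is the connected curve of regular states that contains the arrays just constructed.

An array is *linearly stable* if its spectrum on the whole ring lies in $\operatorname{Re}\lambda<0$, apart from a simple zero due to translation. Such arrays in $X_n$ are regular. Hence, if one of them lies on $\Gamma_n$, so does the entire stable family obtained from it by varying the feed-rate.

### Selection of $n$-spot arrays

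**Theorem 1.** *Let $D_b$ lie outside a countable set that depends only on $k_2,k_3,D_a,L$, and let $1\le n<n_T$. There is an open dense set $\mathcal G_n$ of positive initial states with the following property. For every initial state in $\mathcal G_n$ and every array $S$ on $\Gamma_n$, protocols exist that bring the solution arbitrarily close to a translate of $S$. If $S$ is linearly stable, an eventually constant protocol makes the solution converge to a translate of $S$.*

The protocol has four stages. In the first, a large constant feed erases the existing pattern (Sec. S2).

The second stage isolates the mode with $n$ spots. At $E_c$, a mode with squared wavenumber $Q+d$ has growth rates $\lambda$ given by

$$
(\lambda+Q+d-1)(\tau\lambda+Q+d+\kappa+c^2)+2c^2=0 .
$$

Choose $c=R/\sqrt2$, where $R$ is a root of

$$
H(R)=\tfrac12R^2-(1+\tau)R+(1-\tau)Q+\kappa+\tau .
$$

With $\lambda=1-Q-R+\nu$, the dispersion relation becomes

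$$
\tau\nu^2+\big[(1-\tau)R+(1+\tau)d\big]\nu+d^2=0. \tag{4}
$$

For $Q<Q_T$ there are two roots $R_-<1-Q<R_+$, and at both the target mode $d=0$ dominates all others. We denote the corresponding states by $E_-$ and $E_+$. At $E_+$ the target is the most slowly decaying mode, and at $E_-$ it is the most rapidly growing one. Waiting at $E_+$ and then moving to $E_-$ therefore produces a modulation that is $n$-fold symmetric to any required accuracy.

In the third stage the system is carried to very small activator levels. There the substrate is almost uniform, and the modulation can be grown into an array on $\Gamma_n$ (Sec. S3).

In the fourth stage the system follows $\Gamma_n$ to the target. On a nonuniform array the feed does couple to the spatial modes, and it controls all the relevant ones except at finitely many points of the path (Sec. S4). The method of [14] uses controllability at every point, so we give a separate argument for crossing the exceptions (Sec. S5).

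### Pathways between arrays

Some restriction on the initial state is unavoidable, because a uniform feed preserves spatial periodicity. For transitions between stable arrays, this is the only obstruction.

**Theorem 2.** *Let $D_b$ be as in Theorem 1, let $1\le m,n<n_T$, and let $S$ be a linearly stable array on $\Gamma_m$. If $m$ divides $n$, then $S\in\mathcal G_n$. Otherwise no array on $\Gamma_n$ can be approached from $S$, even up to translation.*

In particular, a stable single spot on $\Gamma_1$ can be converted into any number $n<n_T$ of spots, including odd and prime numbers, without noise. When $m$ does not divide $n$, Theorem 1 shows that an arbitrarily small generic perturbation removes the obstruction.

### Stable arrays on the primary branches

The theorems above assume nothing about stability along the pathway. To see that their targets include many coexisting stable patterns, we consider slow activator diffusion.

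**Theorem 3.** *Fix $k_2,k_3,D_b,L$ and an integer $n_0$. There are constants $C,F_1>0$ such that, for all small $D_a$ and all $F$ with $CD_a^{1/4}\le F\le F_1$, each of $\Gamma_1,\dots,\Gamma_{n_0}$ contains a linearly stable array at feed-rate $F$.*

These arrays and their stability are known from asymptotic analysis [6,7], and rigorously for the related Schnakenberg model [16]. We give a proof in Sec. S7 because we need to place them on $\Gamma_n$.

Since $n_T\to\infty$ as $D_a\to0$, Theorem 1 applies to all of them, apart from the exceptional values of $D_b$. Thus arbitrarily many stable arrays can coexist at one feed-rate, and the history of the feed can choose any one of them. The same holds for each array throughout its interval of stability.

## Discussion

The simulations of [5] showed that tuning the feed-rate widens the choice of patterns beyond the native Turing pattern. We have proved that below the Turing number this choice includes every spot number and every array on the primary branches. Spot replication is not needed, and divisibility is the exact rule for noise-free transitions.

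The results have limits. The filter does not cover $n\ge n_T$. The exceptional values of $D_b$ are countable but not explicit. We have proved that $\Gamma_n$ contains stable arrays for small $D_a$, but not at the particular values simulated in [5]. Finally, the protocols depend on the initial state and may be long and sensitive to noise.

Quantitative versions of the protocol are a natural subject for future work. So are two-dimensional arrays, where several modes share a wavenumber and the filter alone cannot separate them.

## Methods

All results are analytical. States are strictly positive pairs in $H^1$ of the ring, and $\langle\cdot\rangle$ denotes the spatial mean. Solutions are global [17] and depend smoothly on data and parameters. We use the standard theory of semilinear parabolic equations [18], including convergence to a translate near a linearly stable array.

We write $y\rightsquigarrow y'$ if protocols can bring $y$ arbitrarily close to $y'$. The set of such $y'$ is closed, and the relation is transitive by continuous dependence. A feedback law defines a protocol when evaluated along its solution. All feedback corrections below are small enough to keep the feed positive.

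Let $A$ be the linearization at a steady state in $X_n$, and let $\mathbf e=(0,1/\tau)$ be the direction of the feed. An eigenvalue is *controllable* if none of its adjoint eigenfunctions is orthogonal to $\mathbf e$. If all eigenvalues with $\operatorname{Re}\lambda\ge0$ are controllable, the Hautus test [19] and pole placement give a bounded linear feedback that stabilizes the state in $X_n$. We then call the state *stabilizable*. We use two standard facts.

**Lemma 1.** *Let the linearization $A$ at a steady state $E$ have a real semisimple eigenvalue $\lambda$ strictly to the right of the rest of its spectrum, with spectral projection $P$.*

*(a) If $\lambda<0$, solutions in the basin of $E$ satisfy $y(t)=E+e^{\lambda t}(K(y(0))+o(1))$, where $K$ is a $C^1$ map into the range of $P$ and $DK(E)=P$.*

*(b) If $\lambda>0$, each small $\xi$ in the range of $P$ determines a unique solution $E+e^{\lambda t}\xi+O(e^{2\lambda t}|\xi|^2)$ on $t\le0$. Its endpoint $p(\xi)$ has the symmetries of $\xi$ and depends continuously on parameters. If $y_k=E+\rho_k(\zeta+o(1))$ with $\rho_k\downarrow0$ and $P\zeta\neq0$, the orbits of the $y_k$ accumulate at $p(sP\zeta)$ for each small $s>0$.*

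*Proof.* We have $\|e^{tA}\|\le Ce^{\lambda t}$, and the nonlinear remainder $\mathcal N$ is quadratic. For (a), take $K=P(y(0)-E)+\int_0^\infty e^{-\lambda t}P\mathcal N\,dt$.

For (b), solve the variation-of-constants equation from $t=-\infty$ by contraction. Uniqueness gives the symmetries. Define $T_k$ by $\rho_ke^{\lambda T_k}=s$, and compare the orbit of $y_k$ with that of $p(\rho_kP\zeta)$. Their initial difference is $\rho_k((1-P)\zeta+o(1))$. By Gronwall's inequality, their difference at time $T_k$ is $o(\rho_ke^{\lambda T_k})=o(1)$. ∎

**Lemma 2.** *Let $S$ be stabilizable. If a controlled solution $y(t)\in X_n$ tends to $S$ as $t\to-\infty$, with the feed of $S$ for $t\le0$, then $S\rightsquigarrow y(t)$ for every $t$.*

*Proof.* Choose $t_0\le0$ so that $y(t)$ is very close to $S$ for $t\le t_0$. Start from $S$ at a time $t_1<t_0$, and apply the stabilizing feedback to the deviation from $y(t)$. The deviation at $t_0$ is at most $C\|y(t_1)-S\|$, which tends to zero as $t_1\to-\infty$. Continuous dependence covers later times. ∎

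## Supplementary Information

### S1. The spot profile and the primary branch

A nonconstant periodic solution of $w''=w-w^2$ satisfies $w'^2=w^2-\frac23w^3+\text{const}$. The cubic on the right has roots $w_1\in(1,\frac32)$, $w_2\in(0,1)$ and $w_3\in(-\frac12,0)$. We let $w$ decrease from $w_1$ to $w_2$ on its half-period $[0,\ell]$, and consider $\mathcal L=\partial_x^2-1+2w$ with Neumann conditions. This is a Lamé operator, and the explicit eigenfunctions below are classical [20].

**Lemma 3.** *The eigenvalues of $\mathcal L$ satisfy $\mu_0>0>\mu_1>-1>\mu_2>\cdots$. No eigenfunction is orthogonal to $w^2$.*

*Proof.* Put $z=w-w_i$ and $\alpha=1-2w_i$. Then $w'^2=-\frac23z^3+\alpha z^2+\frac12(1-\alpha^2)z$, and so

$$
\mathcal Lz^k=\tfrac13(3-2k)(k+2)z^{k+1}+\alpha(k^2-1)z^k+\tfrac14(1-\alpha^2)k(2k-1)z^{k-1}. \tag{5}
$$

The span of $|z|^{1/2}$ and $|z|^{1/2}z$ is therefore invariant under the differential expression, with eigenvalues

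$$
\mu_\pm=\tfrac14\alpha\pm\tfrac12\sqrt{5-\alpha^2}.
$$

Functions in this span have at most one zero in $(0,\ell)$.

For $i=3$ they satisfy both Neumann conditions, so they give $\mu_0$ and $\mu_1$. Here $1<\alpha<2$, so $\mu_0>0$ and $-\frac34<\mu_1<0$.

For $i=1$ they satisfy the Neumann condition at $\ell$. Here $-2<\alpha<-1$, so $\mu_-<-1$. The eigenfunction for $\mu_2$ has two interior zeros. If $\mu_2>\mu_-$, Sturm comparison would give the $\mu_-$ solution one zero between them and another between the second and $\ell$. Hence $\mu_2\le\mu_-<-1$.

Now let an eigenfunction $\phi$ be orthogonal to $w^2$. Since $\mathcal Lw=w^2$ and $0$ is not an eigenvalue, $\phi$ is orthogonal to $w$. Since $\mathcal L1=2w-1$ and $-1$ is not an eigenvalue, it is orthogonal to $1$. By induction, (5) shows that $\phi$ is orthogonal to all powers of $z$. As $w$ is monotone, these span a dense subspace, so $\phi=0$. ∎

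Because $0$ is never an eigenvalue, the half-period has no critical point as a function of the amplitude. It therefore increases from $\pi$ to $\infty$, and $w$ exists and is unique for each $\ell>\pi$. At $\eta=0$ the linearization of (3) at $(w,1)$ is triangular and invertible on $X_n$. This gives the analytic continuation in $\eta$ used to define $\Gamma_n$.

Every array on $\Gamma_n$ has minimal period $2\ell$. Indeed, suppose one lies in $X_{jn}$ with $j\ge2$. The linearization preserves $X_{jn}$ and its orthogonal complement, so the array is also regular within $X_{jn}$. The local solution curve then lies in $X_{jn}$. Thus $\Gamma_n\cap X_{jn}$ is open and closed in $\Gamma_n$, and it is empty because $w\notin X_{jn}$.

### S2. Resetting and filtering

**Resetting.** Take any initial state and a large constant feed $f$. The positive constants $c_i$ below do not depend on $f$. From $V_t\ge V_{xx}-V$ we get $V\ge c_0$ for $0\le t\le3$. Adding the equations and averaging gives $\langle V+\tau U\rangle\ge c_1f$ for $t\ge1$.

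Suppose $V\ge c_0$ up to a time $T\ge3$. For $1\le t\le T$,

$$
\langle V\rangle'\ge\frac{c_0^2}{\tau}\big(c_1f-\langle V\rangle\big)-\langle V\rangle ,
$$

so $\langle V\rangle\ge c_2f$ on $[2,T]$. The heat kernel on the ring at time one is bounded below, so $V\ge c_3f$ on $[3,T+1]$. If $c_3f\ge c_0$, induction gives $V\ge c_3f$ for all $t\ge3$.

Let $c\ge f/2$ solve $c+\kappa/c=f$. Put $\psi=U-1/c$, $\omega=V-c+\tau\psi$ and $\beta=1+V/c$. Then

$$
\omega_t=\omega_{xx}-\omega+(1-\tau)\psi_{xx}+(\tau-\kappa)\psi,\qquad
\tau\psi_t=\psi_{xx}-(\kappa+V^2-\tau\beta)\psi-\beta\omega .
$$

For large $f$ and $t\ge3$ we have $V^2-\tau\beta-\beta^2\ge1$. Multiplying by $\omega$ and $\psi$, and using $|\beta\omega\psi|\le\omega^2/4+\beta^2\psi^2$, we obtain

$$
\frac12\frac{d}{dt}\big(\|\omega\|_{L^2}^2+\tau\|\psi\|_{L^2}^2\big)\le-\frac14\big(\|\omega\|_{H^1}^2+\|\psi\|_{H^1}^2\big).
$$

The solution therefore approaches $E_c$ in $H^1$ along a sequence of times.

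Any two states $E_c$ are joined by a uniform controlled solution. Prescribe a smooth, slowly varying $V=c(t)$ and set $U=(1+c'/c)/c$. The required feed is close to $c+\kappa/c$, hence positive. Consequently $y\rightsquigarrow E_+$ for every state $y$.

**Dominance of the target mode.** We have $H(0)>0$ and

$$
H(1-Q)=\tfrac12(Q^2+2Q-1+2\kappa)<0,
$$

so $0<R_-<1-Q<R_+$. Put $R_0=Q(1+\tau)/(1-\tau)$. Then

$$
H(R_0)=\tfrac12R_0^2-\frac{4\tau R_0}{1+\tau}+\kappa+\tau\ge\kappa+\tau-\frac{8\tau^2}{(1+\tau)^2}>0,
$$

because $\tau\le1/6$. Also $R_0$ lies to the left of the minimum of $H$ at $1+\tau$. Hence $R_0<R_-$.

The middle coefficient in (4) is therefore positive at $R_\pm$ for all $d\ge-Q$. All roots have $\operatorname{Re}\nu<0$, except the simple root $\nu=0$ at $d=0$. Lemma 1 applies at $E_+$ with $\lambda=1-Q-R_+<0$, and at $E_-$ with $\lambda=1-Q-R_->0$. The dominant eigenfunctions are multiples of the translates of $(R_\pm,-2)\cos qx$.

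**The set $\mathcal G_n$.** Let $\mathcal G_n$ consist of the states that some protocol takes to a point of the basin of $E_+$ where $K\neq0$. This set is open.

To prove density, take any $y$ and a protocol whose flow map $\Psi$ sends $y$ so close to $E_+$ that $DK\ne0$ there. By parabolic smoothing, $DK$ is continuous on $L^2$. The derivative $D\Psi(y)$ has dense range in $L^2$, by backward uniqueness for the adjoint linear system [21]. Thus $D(K\circ\Psi)(y)\neq0$, and $y$ lies in the closure of $\mathcal G_n$.

**Transfer between uniform states.** We must move a small modulation between uniform states without losing its growing component. Along $V=c(t)$, write the activator perturbation as $c^2Y(t)\cos qx$. Eliminating the substrate perturbation gives

$$
(\tau\partial_t+Q+\kappa)(\partial_t-1+Q)Y+(\partial_t+1+Q)(c^2Y)=0. \tag{6}
$$

Suppose the final state has a simple dominant rate $\lambda>0$ in this mode, and let $\lambda'$ be the other rate. If a nonzero solution arrives with no $e^{\lambda t}$ component, it is a nonzero multiple of $e^{\lambda't}$. In that case add a small smooth bump $\chi(t)\ge0$ to $c^2$ after arrival. By (6), the coefficient of $e^{\lambda t}$ becomes a nonzero multiple of

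$$
(\lambda+1+Q)\int e^{-\lambda t}\chi Y\,dt .
$$

This does not vanish, since $Y$ keeps its sign during a small bump. The transfer can therefore always be chosen to give a nonzero growing component.

Now start in $\mathcal G_n$. By Lemma 1(a), waiting at $E_+$ gives states $E_++\rho_k(K+o(1))$ with $\rho_k\to0$. Transfer them to $E_-$ and apply Lemma 1(b). After a translation, we conclude that the initial state can approach states

$$
E_-+s(R_-,-2)\cos qx+O(s^2)\in X_n \tag{7}
$$

for every small $s>0$. By transitivity, the rest of the proof of Theorem 1 takes place in $X_n$.

### S3. From a small modulation to spots

For small $\eta$ and $g=\kappa$, system (3) has a uniform state $E(\eta)$ near $(1,1)$. At $\eta=0$, its spatially uniform block has matrix $\left(\begin{smallmatrix}1&1\\0&-\kappa/\tau\end{smallmatrix}\right)$ and is controllable through $\mathbf e$. A fixed linear feedback on $\langle v\rangle$ and $\langle u\rangle$ stabilizes this block for all small $\eta$. The dominant eigenvalue in $X_n$ is then simple and close to $1-Q>0$, with eigenfunction close to $(\cos qx,0)$.

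Transfer the states (7) to $E(\eta)$, and apply Lemma 1(b) to the system with this feedback. Up to translation by $\ell$, we can approach the points $p_\eta(s)$ of its strong unstable curve for $0<s\le s_0$. Here $s_0$ does not depend on $\eta$, and $p_\eta(s)\to p_0(s)$ as $\eta\to0$.

At $p_0(s)$ the substrate is uniform, because uniformity of $u$ is preserved when $\eta=0$. By smoothing, $v=1+s\cos qx+O(s^2)$ in $C^2$. Thus $v_x<0$ on $(0,\ell)$ for small $s$.

We next steer $p_0(s)$ to $(w,1)$ at $\eta=0$, using a threshold argument of the kind in [22]. Prescribe the uniform substrate

$$
u(t)=1+\gamma\sin\pi t+(u(0)-1)(1-t)\quad(0\le t\le1),\qquad u(t)=1\quad(t\ge1).
$$

For $|\gamma|\le\gamma_0$, with $\gamma_0$ and $s$ small, the feed $g=\tau u'+\kappa u$ is positive. The maximum principle preserves $v_x<0$. If $s$ is small enough, then at $t=1$ we have $v>1$ everywhere for $\gamma=\gamma_0$, and $v<1$ everywhere for $\gamma=-\gamma_0$.

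For $t\ge1$ the equation is $v_t=v_{xx}-v+v^2$. The conditions $\max v<1$ and $\langle v\rangle>1$ are each preserved in time. The values of $\gamma$ for which they eventually hold form two disjoint, nonempty open sets. Choose $\gamma$ in neither.

Then $\langle v\rangle\le1$, and $\langle v^2\rangle=\langle v\rangle'+\langle v\rangle$ has integral at most $2$ on each unit time interval. So $v$ solves the linear equation $v_t=v_{xx}+(v-1)v$, with a coefficient bounded in $L^2$ on these intervals. Since $2>3/2$, the local parabolic maximum estimate [23] bounds $v$ uniformly.

The equation is a gradient flow, so $v$ converges to one of the nonincreasing steady states $0$, $1$ and $w$. The limit $0$ is excluded by the choice of $\gamma$. The positive quantity $J=-\int_0^\ell v_x\sin qx\,dx$ satisfies

$$
J'\ge(2\min v-1-Q)J .
$$

It would grow exponentially if $v\to1$. Therefore $v\to w$.

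At $(w,1)$ the only eigenvalue with $\operatorname{Re}\lambda\ge0$ is $\mu_0$. Its adjoint eigenfunction $(\phi,\psi)$ satisfies $(\tau\mu_0+\kappa)\int\psi=\int w^2\phi\ne0$, so it is controllable. The resulting feedback also stabilizes the nearby arrays for small $\eta$, with a basin of uniform size.

Apply the protocol just found to $p_\eta(s)$ for a sufficiently long fixed time. For small $\eta$, the solution enters this basin. Hence every state in $\mathcal G_n$ can approach a translate of each array on $\Gamma_n$ with sufficiently small $\eta$.

### S4. Controllability on the branch

**Lemma 4.** *Let $D_b$ avoid a certain countable set. For each $M$ and all sufficiently small $\eta>0$, every eigenvalue with $|\lambda|\le M$ of the array on $\Gamma_n$ is controllable.*

*Proof.* With the weight $\tau$ on the second component, the adjoint problem is

$$
\lambda\phi=\phi''-\phi+2uv(\phi-\eta\psi),\qquad
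\tau\lambda\psi=\psi''-\kappa\psi+v^2(\phi-\eta\psi).
$$

An uncontrollable eigenvalue has a solution with $\int\psi=0$, and therefore

$$
\int_0^\ell v^2(\phi-\eta\psi)\,dx=0. \tag{8}
$$

Suppose such solutions exist along a sequence $\eta\to0$ with bounded $\lambda$. Normalize them and pass to a limit. If the limit of $\phi$ is nonzero, it is an eigenfunction of $\mathcal L$ orthogonal to $w^2$, contrary to Lemma 3.

Otherwise we may assume that $\psi\to\cos jqx$ for some $j\ge1$, and that $\lambda$ tends to

$$
\lambda_j=-\frac{\kappa+j^2q^2}{\tau}=-\frac{k_3+D_b(2\pi jn/L)^2}{k_2}.
$$

If $\lambda_j$ is not an eigenvalue of $\mathcal L$, the first equation gives $\phi/\eta\to-2(\lambda_j-\mathcal L)^{-1}(w\cos jqx)$. Dividing (8) by $\eta$ then yields $I_j(\lambda_j)=0$, where

$$
I_j(\lambda)=\int_0^\ell w^2\big[\cos jqx+2(\lambda-\mathcal L)^{-1}(w\cos jqx)\big]\,dx .
$$

The function $I_j$ is meromorphic. As $\lambda\to+\infty$ it tends to

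$$
\int_0^\ell w^2\cos jqx\,dx=(1+j^2q^2)\int_0^\ell w\cos jqx\,dx .
$$

This is nonzero, because $w=w_3+(w_1-w_3)\operatorname{dn}^2\big(x\sqrt{(w_1-w_3)/6}\big)$ and every Fourier cosine coefficient of $\operatorname{dn}^2$ is positive [20]. Thus $I_j$ has countably many zeros.

Neither $\mathcal L$ nor $I_j$ depends on $D_b$, whereas $\lambda_j$ is strictly monotone in $D_b$. It suffices to exclude the countably many $D_b$ for which some $\lambda_j$ is an eigenvalue of $\mathcal L$ or a zero of $I_j$. We do this for all $n$ with $\ell>\pi$. ∎

Parametrize the part of $\Gamma_n$ from $\eta=0$ to the target analytically as $S(\sigma)$, $0\le\sigma\le1$, using (3) with $g=\kappa$. For $\sigma>0$, the linearizations of (2) and (3) are conjugate by a constant rescaling.

The operator $A(\sigma)$ differs from the self-adjoint operator $\operatorname{diag}(\partial_x^2,\tau^{-1}\partial_x^2)$ by a uniformly bounded one. The spectrum of the self-adjoint operator has arbitrarily large gaps. Hence there are arbitrarily large $M$ for which the line $\operatorname{Re}\lambda=-M$ avoids the spectrum of every $A(\sigma)$. The spectral projection $\Pi(\sigma)$ for $\operatorname{Re}\lambda>-M$ is analytic and has constant finite rank $d$.

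Let $\Delta(\sigma)$ be the Gram determinant of $\Pi\mathbf e,A\Pi\mathbf e,\dots,A^{d-1}\Pi\mathbf e$. It is analytic, and it is nonzero exactly when all eigenvalues to the right of the line are controllable. By Lemma 4, it has only finitely many zeros in $[0,1]$.

### S5. Moving along the branch

Where $\Delta\ne0$, one feedback stabilizes all nearby arrays with a basin of uniform size. By compactness, $S(\sigma)\rightsquigarrow S(\sigma')$ whenever $\Delta$ has no zero on the closed interval between the two points. This is the quasi-static argument of [14].

It remains to cross a zero $\sigma_0\in(0,1)$. We show that the basins shrink only polynomially near $\sigma_0$, while a slow trajectory can cross with an error smaller than any power. The latter construction uses higher-order slow expansions, as in the theory of delayed bifurcation [24]. We work in the variables (2).

**Size of the basins.** For small $h>0$, $\Delta(\sigma_0\pm h)$ is bounded below by a power of $h$. The pole-placement formula therefore gives a feedback on the range of $\Pi$, bounded by a power of $1/h$, that puts all $d$ eigenvalues at $-1$.

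The closed-loop operator is block triangular, and its complementary block decays uniformly. Its semigroup is thus bounded by a power of $1/h$ times $e^{-t/2}$. Since the nonlinear remainder is quadratic, the basin of $S(\sigma_0+h)$ contains a ball of radius $h^p$, for some fixed $p$.

**An approximate crossing.** Let $k\ge1$ bound the sizes of the Jordan blocks of $A(\sigma_0)$ on the imaginary axis. Take $T$ large and put $h=T^{-2k}$. Let $\sigma(s)=\sigma_0+h\chi(s)$, where $\chi$ is smooth, equals $-1$ for $s\le0$, and equals $1$ for $s\ge1$. With $s=t/T$, set

$$
\bar y=S(\sigma(s))+\sum_{j=1}^NT^{-j}y_j(s),\qquad \bar f=f(\sigma(s))+\sum_{j=1}^NT^{-j}f_j(s).
$$

At order $T^{-j}$, system (2) requires $A(\sigma)y_j+f_j\mathbf e$ to equal an expression in the earlier terms and their $s$-derivatives. By regularity, the map $(z,\varphi)\mapsto A(\sigma)z+\varphi\mathbf e$ has a smooth right inverse near $\sigma_0$, even at a fold. We can therefore solve successively, with $y_j$ and $f_j$ of size $O(h)$ and zero outside $0<s<1$. The residual is $O(T^{-N-1})$ and is supported in $0\le t\le T$.

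**An exact crossing.** Keep the feed $\bar f$, and seek a solution $\bar y+z$ on $t\le T$. The equation is

$$
z_t-A(\sigma_0)z=O(h\|z\|)+O(\|z\|^2)+\text{residual}.
$$

We use the norm $\sup_{t\le T}e^{-t/T}\|z(t)\|$. Integrate the spectral part with $\operatorname{Re}\lambda\le0$ from $-\infty$, and the part with $\operatorname{Re}\lambda>0$ backward from $T$. This gives a right inverse of $\partial_t-A(\sigma_0)$ of norm at most

$$
C\int_0^\infty(1+t)^{k-1}e^{-t/T}\,dt\le C'T^k .
$$

Since $hT^k\to0$, the contraction principle gives a solution of norm $O(T^{k-N-1})$ for every $N\ge2k$.

The solution $\bar y+z$ tends to $S(\sigma_0-h)$ as $t\to-\infty$. For $N$ large, it is within $h^p$ of $S(\sigma_0+h)$ at time $T$. Lemma 2 and the basin estimate give $S(\sigma_0-h)\rightsquigarrow S(\sigma_0+h)$.

We can thus cross each of the finitely many zeros. A zero at the endpoint is covered by closedness. Together with Secs. S2 and S3, this proves the first assertion of Theorem 1. If the target is linearly stable, holding the feed at its steady value after a sufficiently close approach proves the second. ∎

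### S6. Transitions between stable arrays

Solutions starting from $S\in\Gamma_m$ keep the period $L/m$ in the original units. Arrays on $\Gamma_n$ have minimal period $L/n$. They can therefore be approached only if $m$ divides $n$.

Suppose that it does. Apply Sec. S4 to $\Gamma_m$ with a sequence $M\to\infty$. Apart from countably many arrays, all eigenvalues in $X_m$ are controllable. Choose such an array $S'$ so close to $S$ that $S$ lies in its basin in $X_m$. Then $S\rightsquigarrow S'$, and since $\mathcal G_n$ is open it suffices to show that $S'\in\mathcal G_n$.

Take a protocol whose flow map $\Psi$ sends $S'$ very close to $E_+$. If $K(\Psi(S'))\neq0$, we are done. Otherwise, note that the target mode $\cos qx$ belongs to $X_m$. The density argument of Sec. S2, applied within $X_m$, shows that $\Lambda=D(K\circ\Psi)(S')$ is nonzero on $X_m$ and continuous in $L^2$.

Let $A$ be the linearization at $S'$. If $\Lambda e^{tA}\mathbf e$ vanished on $0<t<1$, it would vanish for all $t>0$ by analyticity. Taking Laplace transforms and residues would give $\Lambda A^j\Pi\mathbf e=0$ for all $j$ and all the projections $\Pi$. By controllability, $\Lambda$ would then vanish on every generalized eigenfunction.

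These functions span a dense subspace by Keldysh's theorem [25], which applies to bounded perturbations of a self-adjoint operator whose resolvent is Hilbert–Schmidt. This contradicts $\Lambda\ne0$. A small perturbation of the feed during one time unit, followed by the protocol $\Psi$, therefore makes $K$ nonzero. This proves Theorem 2. ∎

### S7. Stable arrays for slow activator diffusion

It suffices to treat one $n$. Put $\delta=\sqrt\kappa$. As $D_a\to0$ we have $\delta\to0$ and $\tau=\delta^2k_2/k_3$, while $\theta=\delta\ell=(L/2n)\sqrt{k_3/D_b}$ stays fixed. Let $W=\frac32\operatorname{sech}^2(x/2)$.

**Existence.** We use (3), with $\varepsilon$ now fixed by $\int_0^\ell h=3$, where $h=uv^2$. The Neumann Green's function of $\delta^2-\partial_x^2$ is

$$
G(x,z)=\frac{\cosh(\delta\min(x,z))\,\cosh(\delta(\ell-\max(x,z)))}{\delta\sinh\theta}.
$$

With $\mu=u(0)$, the steady problem becomes

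$$
h=\Big(\mu+\varepsilon^2\!\int_0^\ell[G(0,z)-G(x,z)]h(z)\,dz\Big)\big((1-\partial_x^2)^{-1}h\big)^2,\qquad\int_0^\ell h=3,
$$

and the feed is $g=\delta^2\mu+\varepsilon^2\delta^2\int_0^\ell G(0,z)h\,dz$.

The square bracket is bounded by $x$ and tends locally uniformly to $(x-z)_+$. Extend the right side by zero beyond $\ell$. We obtain an equation for $(h,\mu)$ in $L^1(\mathbb R_+,e^{3x/4}dx)\times\mathbb R$ that is continuous, together with its derivative, up to $\delta=0$.

At $\delta=\varepsilon=0$ it has the solution $(W^2,1)$, and the linearization is Fredholm of index zero. A kernel element has $\dot v=-\dot\mu W$ and $\int\dot v=0$, so it vanishes. The implicit function theorem gives a curve of regular steady states for all small $\delta$ and $\varepsilon$. They are positive by the maximum principle, since $g>0$.

As $\varepsilon\to0$ they tend, after a constant rescaling, to $(w,1)$. Hence they lie on $\Gamma_n$. Their feed-rate is

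$$
F=k_2\sqrt{k_3}\,\Big[\frac{\delta\mu}{\varepsilon}+3\varepsilon\big(\coth\theta+o(1)\big)\Big]. \tag{9}
$$

Moreover $|v|+|v'|\le Ce^{-3|x|/4}$ and $|u'|\le C\varepsilon^2$ on $(-\ell,\ell)$, and

$$
D:=-u''(\ell)=\frac{3\varepsilon^2\delta}{\sinh\theta}(1+o(1)).
$$

We show that these arrays are stable when $\varepsilon$ and $\delta/\varepsilon^2$ are small. By (9), this proves Theorem 3. We argue along a sequence on which both quantities tend to zero.

**Eigenvalues of order one.** We may take eigenfunctions that are multiplied by $e^{i\vartheta}$ under a shift by $2\ell$, with $\vartheta\in(2\pi/n)\mathbb Z$. On $(-\ell,\ell)$ they solve

$$
\lambda\phi=\phi''-\phi+\gamma,\qquad(\delta^2+\tau\lambda-\partial_x^2)\psi=-\varepsilon^2\gamma,\qquad\gamma=2uv\phi+v^2\psi. \tag{10}
$$

Suppose $\operatorname{Re}\lambda\ge0$ and $\|\phi\|=1$, with norms in $L^2$. The second equation gives

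$$
\|\psi'\|^2+\varepsilon^2\|v\psi\|^2\le C\varepsilon^2(\|\psi'\|+\|v\psi\|).
$$

Thus $\|v\psi\|\le C$ and $\|\psi'\|\le C\varepsilon$, and the first equation bounds $\lambda$.

The Green's function of the second equation is $O(1/\delta)$ and has bounded derivative. Its value at the origin is $\hat G/\delta$, where

$$
\hat G=\frac{\sinh2\theta\varsigma}{2\varsigma(\cosh2\theta\varsigma-\cos\vartheta)},\qquad\varsigma=\sqrt{1+\lambda k_2/k_3}.
$$

Since $\hat G$ is bounded away from zero and $\psi(0)=-(\varepsilon^2/\delta)(\hat G\int\gamma+O(\delta))$, we get $\int\gamma\to0$. The localization of $\gamma$ gives compactness, and the limit $\Phi\ne0$ of $\phi$ solves

$$
\lambda\Phi=\Phi''-\Phi+2W\Phi-2W^2\,\frac{\int W\Phi}{\int W^2}. \tag{11}
$$

By Wei's theorem [26], the only $L^2$ solutions of (11) with $\operatorname{Re}\lambda\ge0$ have $\lambda=0$ and $\Phi\propto W'$.

**Small eigenvalues.** Renormalize so that $(\phi,\psi)=(v',u')+(\tilde\phi,\tilde\psi)$ on $(-\ell,\ell)$, with $\int\tilde\phi v'=0$. The remainder solves (10) with the additional sources $-\lambda v'$ and $-\tau\lambda u'$. Its extension to the ring is continuous, but $\tilde\psi'$ jumps by $D(e^{i\vartheta}-1)$ at $\ell$. The jump in $\tilde\phi'$ is $e^{i\vartheta}-1$ times an exponentially small factor.

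Put $\rho=|\lambda|+\delta|e^{i\vartheta}-1|$. The sources contribute $O(\varepsilon^2\rho/\delta)$ to $\tilde\psi$ and $O(\varepsilon^2\rho)$ to $\tilde\psi'$. The Green's function formula now gives

$$
\int\tilde\gamma=O(\rho)+o\big(\|\tilde\phi\|+|\tilde\psi(0)|\big).
$$

Problem (11) at $\lambda=0$ has no solution orthogonal to $W'$. The same compactness argument therefore yields

$$
\|\tilde\phi\|+|\tilde\psi(0)|\le C\rho,\qquad|\tilde\psi'|\le C\varepsilon^2\rho .
$$

Taking the odd part of the first equation improves the bound on the odd part of $\tilde\phi$ to $C(|\lambda|+\varepsilon^2\rho)$.

In what follows we discard errors $o(|\lambda|)+o(\varepsilon^2\rho)$. By the last bound, the even part of $\tilde\psi'$ is constant across the spot. It thus equals the mean of the slopes on the two sides.

Between spots, $\tilde\psi''=\delta^2\tilde\psi$ with the prescribed jump. The values $O(\rho)$ at the spots change the slopes only by $O(\delta\rho)$. The right and left slopes are therefore

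$$
-\frac{D(e^{i\vartheta}-1)}{2\cosh\theta}\qquad\text{and}\qquad\frac{D(1-e^{-i\vartheta})}{2\cosh\theta},
$$

and their mean is $D\sin^2(\vartheta/2)/\cosh\theta$.

Multiplying the first equation of (10) by $v'$ and integrating gives

$$
\lambda\int v'^2=\int v^2(\tilde\psi v'-\tilde\phi u')=-\frac13\int v^3\tilde\psi',
$$

where only the odd part of $\tilde\phi$ contributes to the discarded term. Since $\int W^3=6\int W'^2$,

$$
\lambda=-\frac{12\,\varepsilon^2\delta}{\sinh2\theta}\,\sin^2\frac\vartheta2\,\big(1+o(1)\big).
$$

For $e^{i\vartheta}\neq1$ this contradicts $\operatorname{Re}\lambda\ge0$. For $e^{i\vartheta}=1$ it gives $\lambda=0$ and $\rho=0$, so the eigenfunction is the translation mode.

Finally, a generalized eigenfunction would solve the remainder problem at $\lambda=0$, with the factor $\lambda$ in the sources replaced by $1$. The same estimates would give $\int v'^2=o(1)$, which is false. The zero eigenvalue is therefore simple. ∎
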